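\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\wt{\widetilde}
\def\pt{\widetilde\phi}
\def\ft{\widetilde f}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Ai{\operatorname{Ai}}
\def\Bi{\operatorname{Bi}}

\begin{document}

\title{Global Asymptotics of the Hahn Polynomials\\ by the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give an elementary proof of the theorem of Lin and Wong on the
Hahn polynomials $Q_n(x;\a,\b,N)$ with $\a,\b$ fixed and $n/N$ a constant in $(0,1)$.
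The theorem provides uniform asymptotic formulas in three regions that cover the
complex plane. We read off the behavior away from the real axis from the difference
equation, and carry it to the axis by the maximum principle. No Riemann--Hilbert
problem or saddle point analysis is needed. Two small inaccuracies in the original
error terms are corrected.
\end{abstract}

\section{Introduction}

Let $\a,\b>-1$. The Hahn polynomial of degree $n$ is the terminating series
\begin{equation}
 Q_n(x;\a,\b,N)={}_3F_2(-n,-x,n+\a+\b+1;-N,\a+1;1).
\end{equation}
Following Lin and Wong \cite{LW}, we write $\pi_{N,n}(z)$ for the monic multiple of
$Q_n(Nz-\frac12;\a,\b,N-1)$. These rescaled polynomials are orthogonal on the set
$X_N$ of \emph{nodes} $x_{N,k}=(k+\frac12)/N$, $0\le k\le N-1$, with the weights
$w_k=w(x_{N,k})$, where
\begin{equation}\label{w}
 w(z)=\frac{\Gamma(Nz+\a+\frac12)\,\Gamma(N(1-z)+\b+\frac12)}
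 {N^{\a+\b}\,\Gamma(Nz+\frac12)\,\Gamma(N(1-z)+\frac12)} .
\end{equation}
We let $n\to\infty$ with $\a$, $\b$ and $c=n/N\in(0,1)$ fixed.

The range $n=O(N^{1/2})$ was studied by Sharapudinov \cite{Sh}. For $n$ proportional
to $N$, Baik et al.\ \cite{BKMM} developed a Riemann--Hilbert method for general
discrete weights, and applied it to Hahn polynomials whose parameters grow with $N$.
Pan and Wong \cite{PW} treated the case $\a=\b=0$ on the real line by means of double
integrals. For arbitrary fixed $\a$ and $\b$, formulas valid in the whole plane were
obtained by Lin and Wong \cite[Theorem 7.1]{LW}. Their proof, the only one known to
us, transforms a matrix Riemann--Hilbert problem several times, constructs an outer
parametrix and four local ones, and ends with a small-norm theorem.

Our aim is to prove their theorem by a short scalar argument. It rests on one
observation: an analytic function that is $O(n^{-1}|\Im z|^{-\kappa})$ outside a thin
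strip around the real axis, and at most exponentially large inside it, is $O(n^{-1})$
on the axis as well. It is therefore enough to work \emph{off} the axis, where
Taylor's formula turns the difference equation into a quadratic equation. The turning
points, the oscillatory interval and the endpoints require no local analysis.

The ingredients have a history. The observation just made is an easy variant of the
Carleman--Levinson--Sj\"oberg theorem; see \cite{Ra}. Solving an approximate equation
for a Cauchy transform, with errors polynomial in $1/\Im z$, is common in random
matrix theory; see \cite{HT}, and \cite{BGG} for discrete analogues of such equations.
We define the coefficients of the Airy functions by Wronskians and estimate them away
from the turning point, as Dunster, Gil and Segura \cite{DGS} do for differential
equations. Pairing the polynomial with its discrete Cauchy transform, and removing the
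poles of the latter by a trigonometric factor, are familiar from \cite{BKMM,LW}. The
functions that appear in the final formulas are those of \cite{LW}, but no result of
that paper is used.

The paper is organized in the following way. Section 2 collects standard facts and
proves the lemma on analytic functions. The auxiliary functions are introduced in
Section 3, and the asymptotics off the real axis are derived in Section 4. The theorem
is stated and proved in Section 5. Its error terms differ from those printed in
\cite{LW} in two details, and the special cases in Section 6 show that both changes
are necessary.

\section{Preliminaries}

Throughout, $p=\pi_{N,n}$, $\e=1/N$, $\nu=\a+\b$ and $z=x+iy$, and $\C_\pm$ are the
half-planes $\pm y>0$. The letters $C$ and $\theta$ stand for positive constants
independent of $N$, and $A\asymp B$ means $\theta B\le A\le CB$.

\subsection{Standard facts}

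After rescaling, the difference equation and the norm of the Hahn polynomials
\cite[(9.5.5), (9.5.2)]{KLS} read
\begin{equation}\label{de}
 \tau_+(z)[p(z+\e)-p(z)]+\tau_-(z)[p(z-\e)-p(z)]+[c^2+\e c(\nu+1)]\,p(z)=0,
\end{equation}
where
\[
 \tau_+(z)=\big(z+(\a+\tfrac12)\e\big)\big(1-z-\tfrac12\e\big),\qquad
 \tau_-(z)=\big(z-\tfrac12\e\big)\big(1-z+(\b+\tfrac12)\e\big),
\]
and
\begin{equation}\label{H}
 H:=\sum_kp(x_{N,k})^2w_k
 =\frac{n!\,\Gamma(n+\a+1)\Gamma(n+\b+1)\Gamma(n+\nu+1)}{\Gamma(2n+\nu+1)\Gamma(2n+\nu+2)}
 \cdot\frac{\Gamma(N+n+\nu+1)}{N^{2n+\nu}\,\Gamma(N-n)} .
\end{equation}
From \eqref{w} we see that
\begin{equation}\label{bal}
 \tau_+(x_{N,k})w_k=\tau_-(x_{N,k+1})w_{k+1}\quad(0\le k\le N-2),\qquad
 \tau_+(x_{N,N-1})=\tau_-(x_{N,0})=0 .
\end{equation}
By Stirling's formula, $w=h\,[1+O(\e)]$ on compact subsets of the strip $0<x<1$, where
$h(z)=z^\a(1-z)^\b$. Finally, the zeros $z_1,\dots,z_n$ of $p$ are simple and lie in
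$(0,1)$, and there is a node between any two of them
\cite[Theorems 3.3.1 and 3.41.2]{Sz}. Hence an interval of length $L$ contains at most
$NL+2$ zeros.

\subsection{A lemma on analytic functions}

Let $U$ be an open set symmetric about the real axis. We write $f_N=\cO(\e^j)$ in $U$
if, for each compact subset of $U$, there are $C$ and an integer $\kappa\ge1$ such that
on this subset
\begin{equation}\label{O}
 |f_N(z)|\le C\e^jy^{-\kappa}\qquad\text{whenever } y\ge N^{-1/\kappa}
 \text{ and $N$ is large}.
\end{equation}
The usual symbol $O$ keeps its usual meaning. Since $\kappa$ may always be increased,
estimates of the type \eqref{O} can be added and multiplied, and both
$e^{\cO(\e)}$ and $[1+\cO(\e)]^{-1}$ are $1+\cO(\e)$. For analytic functions they can
also be differentiated, by Cauchy's inequality on a disk of radius $\theta y$.

Call a family $f_N$ \emph{admissible} in $U$ if its members are analytic in $U$, satisfy
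$f_N(\bar z)=\overline{f_N(z)}$, and obey a bound $|f_N|\le e^{CN}$ on each compact
subset. By the maximum principle, this bound need only be checked outside the disks
$|z-x_{N,k}|<\e/4$.

\begin{lemma}\label{key}
Let $f_N$ be admissible in $U$.
\begin{enumerate}
\item[\upshape(i)] If $f_N=\cO(1)$, then $f_N=O(1)$ on compact subsets of $U$.
\item[\upshape(ii)] If $f_N=f+\cO(\e)$, where $f=\cO(1)$ does not depend on $N$, then
$f$ extends analytically to $U$, and $f_N=f+O(\e)$ on compact subsets of $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Only a neighborhood of a real point $s\in U$ has to be considered. Choose $r$ so that
the square $|x-s|\le3r$, $|y|\le3r$ lies in $U$. Take $\kappa$ from \eqref{O} for this
square, and put $\eta=N^{-1/\kappa}$. For real $t$ with $|t-s|\le2r$, apply the maximum
principle to
\[
 f_N(z)\exp\Big(-\cosh\frac{z-t}{\eta}\Big)
 \qquad\text{on the rectangle } |x-t|\le r,\ |y|\le\eta .
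\]
Since $\cos(y/\eta)>\frac12$, the modulus is at most $C\eta^{-\kappa}$ on the horizontal
sides, and at most $\exp(CN-\frac12\cosh(r/\eta))=o(1)$ on the vertical sides. On the
line $x=t$ the exponential factor has modulus at least $1/e$. Thus
$|f_N(t+iy)|\le C\eta^{-\kappa}$ for $|y|\le\eta$, and so $|f_N|\le C|y|^{-\kappa}$ in the
whole disk $|z-s|\le2r$. On the boundary of this disk, $|(z-s)^2-4r^2|=4r|y|$. Hence
$[(z-s)^2-4r^2]^\kappa f_N(z)$ is bounded there, and therefore also inside. This bounds
$f_N$ for $|z-s|\le r$.

(ii) By (i) the family $f_N$ is locally bounded, and it converges off the real axis. By
Vitali's theorem it converges in $U$ to an analytic extension of $f$. Now apply (i) to
$N(f_N-f)$.
\end{proof}

\section{The Auxiliary Functions}

Put $a=\frac12-\frac12\sqrt{1-c^2}$ and $b=1-a$, and let
\[
 R(z)=\sqrt{(z-a)(z-b)}=\sqrt{z^2-z+c^2/4}
\]
be the branch that is analytic off $[a,b]$ and asymptotic to $z$. Let $\mu(s)=1/c$ on
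$[0,a]\cup[b,1]$ and $\mu(s)=\frac{2}{\pi c}\arcsin\frac{c}{2\sqrt{s-s^2}}$ on $(a,b)$.
Define
\begin{equation}
 g(z)=\int_0^1\log(z-s)\mu(s)\,ds,\qquad l=2\Re g(a),\qquad \phi(z)=\frac l2-g(z),
\end{equation}
and
\begin{equation}\label{pt}
 \pt(z)=\phi(z)\pm\pi i\Big(1-\frac zc\Big),\qquad
 \phi^*(z)=\phi(z)\pm\pi i\,\frac{1-z}{c},\qquad z\in\C_\pm .
\end{equation}
The function $\Re g$ is continuous in $\C$, since $\mu$ is bounded. We set $u_0=cg'$ and
\[
 \ft=(-\tfrac32\pt)^{2/3},\qquad f^*=(-\tfrac32\phi^*)^{2/3},
\]
with the branches that are positive on $(0,a)$ and on $(b,1)$, respectively.

\begin{lemma}\label{aux}
\begin{enumerate}
\item[\upshape(i)] We have $\int_0^1\mu(s)\,ds=1$ and
\begin{equation}\label{u0}
 e^{u_0}=\frac{R+c/2}{R-c/2},\qquad
 e^{nl}=16^{-n}e^{-2n}(1+c)^{N+n}(1-c)^{n-N}.
\end{equation}
\item[\upshape(ii)] $\Re\phi=0$ on $[a,b]$, $\Re\phi<0$ elsewhere, and $e^{2n\phi}=\cO(\e)$
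in $\C$.
\item[\upshape(iii)] $\ft$ is analytic in a neighborhood of $(0,b)$, and on this interval
it is real with $\ft'<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As in Kuijlaars and Van Assche \cite{KV}, we view $\mu$ as an average of arcsine
densities. For $0\le t\le c$, let $\omega_t(s)=\pi^{-1}(s-s^2-t^2/4)^{-1/2}$ on the
interval $I_t$ where the radicand is nonnegative, and $\omega_t=0$ elsewhere. The
intervals $I_t$ shrink from $[0,1]$ to $[a,b]$, and integration in $t$ gives
$c\mu=\int_0^c\omega_t\,dt$. The probability density $\omega_t$ has Cauchy transform
$1/R_t$, where $R_t=\sqrt{z^2-z+t^2/4}$. Its potential $\int\log|z-s|\,\omega_t(s)\,ds$
equals $\log(\frac14\sqrt{1-t^2})$ on $I_t$ and is strictly larger off $I_t$. Hence
\[
 u_0=\int_0^c\frac{dt}{R_t}=\Big[2\log\Big(R_t+\frac t2\Big)\Big]_{t=0}^{c},\qquad
 cl=\int_0^c\log\frac{1-t^2}{16}\,dt .
\]
Since $R_0^2=R^2-c^2/4$, this proves (i). It also gives the sign of $\Re\phi$. Moreover,
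on bounded sets,
\[
 -\Re\phi(z)\ge\Re g(z)-\Re g(x)
 =\frac12\int_0^1\log\Big(1+\frac{y^2}{(x-s)^2}\Big)\mu(s)\,ds\ge\theta y^2,
\]
and (ii) follows.

For (iii), approach $(0,a]$ from above. There $\Im g=\pi(1-z/c)$, so $\pt$ is real and
$\pt(a)=0$. By \eqref{u0}, for $z\in(0,a)$,
\[
 \pt'(z)=\frac1c\log\frac{c/2-R}{c/2+R}=(a-z)^{1/2}\psi(z),\qquad
 \psi(z)=4(b-z)^{1/2}\int_0^1\frac{dt}{c^2-4R(z)^2t^2}.
\]
Because $c^2-4R^2=4z(1-z)$, the function $\psi$ is analytic near $(0,b)$ and positive on
it. The same is then true of $\Psi(z)=\frac32\int_0^1t^{1/2}\psi(a+t(z-a))\,dt$.
Integration gives $-\frac32\pt=(a-z)^{3/2}\Psi$. Thus $\ft=(a-z)\Psi^{2/3}$ and
$\ft'=-\psi\,\Psi^{-1/3}$.
\end{proof}

The amplitudes are, with principal values of all powers,
\begin{align}
 m(z)&=\frac{(z-a)^{1/2}+(z-b)^{1/2}}{2(z-a)^{1/4}(z-b)^{1/4}}
 \Big(\frac{z+c/2+R}{2z}\Big)^{\a}\Big(\frac{1-z+c/2-R}{2(1-z)}\Big)^{\b},\label{m}\\
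 m^*(z)&=\frac{(z-b)^{1/2}-(z-a)^{1/2}}{2(z-a)^{1/4}(z-b)^{1/4}}
 \Big(\frac{z+c/2-R}{2z}\Big)^{\a}\Big(\frac{1-z+c/2+R}{2(1-z)}\Big)^{\b}.\label{ms}
\end{align}
The two bases in \eqref{m} equal $(1+c)/(1+c\pm2(z-\frac12-R))$, and
$2|z-\frac12-R|\le\sqrt{1-c^2}$. Hence they have positive real part, and $m$ is analytic
and zero-free off $[a,b]$, with $m(\infty)=1$. Differentiation and multiplication give
\begin{gather}
 2R\,\frac{m'}m=\nu+1-R'+\frac{\a(1-z)}{R-c/2}-\frac{\b z}{R+c/2},\label{mder}\\
 h\,m\,m^*=-\frac{b-a}{4R}\Big(\frac{1+c}4\Big)^{\nu}\qquad(0<x<1).\label{mm}
\end{gather}
Note that $u_0$, $e^{\pm u_0}$, $R^{\pm1}$ and $m^{\pm1}$ are $\cO(1)$ in $\C$, and
that $m^*=\cO(1)$ in the strip $0<x<1$.

Near the endpoints we need the function
\begin{equation}
 D^*(z)=\frac{\sqrt{2\pi}\,e^{Nz}(-Nz)^{-Nz}}{\Gamma(\frac12-Nz)}
 =(1+e^{\pm2N\pi iz})\,\frac{e^{Nz}\Gamma(Nz+\frac12)}{\sqrt{2\pi}\,(Nz)^{Nz}},
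 \qquad z\in\C_\pm .
\end{equation}
Apply Stirling's formula to the first expression when $|\arg(-z)|\le\pi-\theta$, and to
the second when $x\ge0$. It yields $D^*=1+O(1/|Nz|)$ in the former sector, as well as
\begin{equation}\label{D}
 D^*=1+\cO(\e)\ \text{ in }\C,\qquad
 |D^*(z)|\asymp\min\{1,N\operatorname{dist}(z,X_N)\}\ \text{ for }x\le b .
\end{equation}
Put $\Lambda=D^*e^{ng}$. We have $e^{ng}=(-1)^n\exp\big(n\int_0^1\log(s-z)\mu(s)\,ds\big)$.
The interval $(0,a)$ contributes $N[(a-z)\log(a-z)+z\log(-z)-a]$ to this exponent, which
cancels the factor $(-z)^{-Nz}$ in $D^*$. Thus $\Lambda$ is analytic in the half-plane
$x<a$, and its zeros there are the nodes. By \eqref{D}, at these nodes
\begin{equation}\label{Lam}
 |\Lambda'(x_{N,k})|\asymp Ne^{n\Re g(x_{N,k})}.
\end{equation}

\section{Asymptotics off the Real Axis}

\begin{prop}\label{P1}
We have $p=e^{ng}m\,[1+\cO(\e)]$ in $\C$. For $|z|\ge2$ the error is uniformly $O(\e)$.
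\end{prop}

\begin{proof}
Let $\s=z(1-z)$ and $u=\e p'/p=\e\sum_j(z-z_j)^{-1}$. The $k$-th derivative of $u$ is at
most $k!\,y^{-k-1}$ in modulus, so Taylor's formula for $\log p$ gives
\begin{equation}\label{ratio}
 p(z\pm\e)/p(z)=e^{\pm u}\big[1+\tfrac12\e u'+\cO(\e^2)\big].
\end{equation}

\emph{The leading term.} Since $\tau_\pm=\s[1+\cO(\e)]$, equation \eqref{de} becomes
\[
 e^{u}[1+\cO(\e)]+e^{-u}[1+\cO(\e)]=2-c^2/\s+\cO(\e)=2\cosh u_0+\cO(\e).
\]
One of $e^{\pm u}$ has modulus at most $1$, so both are $\cO(1)$. It follows that
\begin{equation}\label{sinh}
 2\sinh\frac{u+u_0}2\,\sinh\frac{u-u_0}2=\cosh u-\cosh u_0=\cO(\e).
\end{equation}
To see which factor is small, use the Poisson kernel $P(s)=y/|z-s|^2$, which has integral
$\pi$ and maximum $1/y$. The sets $\{P>t\}$ are intervals, and an interval of length $L$
contains at most $NL+2$ zeros. Integrating over $0<t<1/y$, we get
\[
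 0<-\Im u=\e\sum_jP(z_j)\le\pi+2\e/y .
\]
Also, $-\Im u_0=\int_0^1c\mu P\,ds$, where $c\mu$ and $1-c\mu$ are nonnegative and have
positive mass on $[0,1]$. Hence $\theta y\le-\Im u_0\le\pi-\theta y$ on bounded sets. For
$y\ge N^{-1/3}$ and large $N$, the number $\frac12\Im(u+u_0)$ is therefore at distance at
least $\theta y/4$ from $\pi\mathbb Z$, while $\frac12|\Im(u-u_0)|\le2$. Since
$|\sinh\zeta|^2=\sinh^2\Re\zeta+\sin^2\Im\zeta$, the two hyperbolic sines in \eqref{sinh}
are bounded below by constant multiples of $y$ and of $|u-u_0|$, respectively. Thus
\begin{equation}\label{lead}
 u=u_0+\e v,\qquad v=\cO(1),\qquad v'=\cO(1).
\end{equation}

\emph{The next term.} Up to $O(\e^2)$, we have $\tau_+=\s+\e[\a(1-z)+\frac12\s']$ and
$\tau_-=\s+\e[\b z-\frac12\s']$. Insert these, \eqref{ratio} and \eqref{lead} in
\eqref{de}. The terms of order zero cancel, and what remains is
\[
 2v\,\s\sinh u_0+(\s\sinh u_0)'+\a(1-z)(e^{u_0}-1)+\b z(e^{-u_0}-1)+c(\nu+1)=\cO(\e).
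\]
By \eqref{u0}, $\s\sinh u_0=-cR$ and $e^{\pm u_0}-1=\pm c/(R\mp c/2)$. In view of
\eqref{mder}, the left-hand side is $-2cR\,(v-m'/m)$. Consequently,
\[
 \Delta_N:=N\Big(\frac{p'}p-ng'-\frac{m'}m\Big)=N\Big(v-\frac{m'}m\Big)=\cO(1).
\]

\emph{Integration.} The family $\Delta_N$ is admissible in $\C\setminus[0,1]$, so it is
bounded on $|z|=2$ by Lemma \ref{key}(i). Since $z^2\Delta_N$ is analytic at infinity,
$|\Delta_N|\le C|z|^{-2}$ for $|z|\ge2$. Finally,
$p\,e^{-ng}/m=\exp\big(\e\int_\infty^z\Delta_N\big)$. Integration along a vertical ray gives
the first assertion, and along a radial ray the second.
\end{proof}

We next consider the discrete Cauchy transform
\[
 q(z)=\sum_k\frac{p(x_{N,k})\,w_k}{z-x_{N,k}} .
\]

\begin{prop}\label{P2}
In $\C$, we have
\begin{equation}\label{pq}
 p\,q=\frac{\pi N}2\,\frac{b-a}R\Big(\frac{1+c}4\Big)^{\nu}e^{nl}\,[1+\cO(\e)].
\end{equation}
\end{prop}

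\begin{proof}
By orthogonality, $S:=pq/H=H^{-1}\sum_kp(x_{N,k})^2w_k/(z-x_{N,k})$. This is the Cauchy
transform of a probability measure on $(0,1)$, so $S=\cO(1)$ and $S(z+\e)=S(z)+\cO(\e)$.
With $T(z)=p(z+\e)/p(z)$, put
\begin{align*}
 Z(z)&=H^{-1}\big[\tau_+(z)p(z+\e)q(z)-\tau_-(z+\e)p(z)q(z+\e)\big]\\
 &=\tau_+(z)T(z)S(z)-\tau_-(z+\e)T(z)^{-1}S(z+\e).
\end{align*}
By \eqref{bal}, all residues in the first line cancel, so $Z$ is a polynomial. As
$z\to\infty$,
\begin{gather*}
 T=1+c/z+O(z^{-2}),\qquad S=1/z+O(z^{-2}),\qquad S(z+\e)=S(z)-\e/z^2+O(z^{-3}),\\
 \tau_+(z)=-z^2+O(z),\qquad \tau_+(z)-\tau_-(z+\e)=-\nu\e z+O(1).
\end{gather*}
The second line then shows that $Z$ is the constant $-2c-(\nu+1)\e$. On the other hand,
$T=e^{u_0}[1+\cO(\e)]$ by \eqref{ratio} and \eqref{lead}, so that
$Z=2S\s\sinh u_0+\cO(\e)=-2cRS+\cO(\e)$. Hence $RS=1+\cO(\e)$.

It remains to evaluate $H$. By Stirling's formula, the two fractions in \eqref{H} are
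\[
 \frac\pi2\,4^{-\nu}16^{-n}\qquad\text{and}\qquad
 N(b-a)(1+c)^{\nu}e^{-2n}(1+c)^{N+n}(1-c)^{n-N},
\]
up to factors $1+O(\e)$. Together with \eqref{u0}, this gives \eqref{pq}.
\end{proof}

\section{Main Results}

Fix $x_1\in(0,a)$, $x_0\in(a,b)$ and a sufficiently small $\delta>0$. Region I is the
complement of the rectangle $x_1<x<1-x_1$, $|y|<\delta$. Regions II and III are the parts
of the rectangle where $x\le x_0$ and $x\ge x_0$, respectively. Let $\wt D(z)=D^*(z)$ for
$x\le x_0$ and $\wt D(z)=D^*(1-z)$ for $x>x_0$. With $\xi=n^{2/3}\ft(z)$ and
$\xi^*=n^{2/3}f^*(z)$, define
\begin{align*}
 \wt W_+&=n^{1/6}\{\sin(N\pi z)\Ai(\xi)+\cos(N\pi z)\Bi(\xi)\},&
 \wt\rho_+&=\ft^{1/4}(m+m^*),\\
 \wt W_-&=n^{-1/6}\{\sin(N\pi z)\Ai'(\xi)+\cos(N\pi z)\Bi'(\xi)\},&
 \wt\rho_-&=\ft^{-1/4}(m-m^*),\\
 W^*_+&=n^{1/6}\{\cos(N\pi z)\Bi(\xi^*)-\sin(N\pi z)\Ai(\xi^*)\},&
 \rho^*_+&=(f^*)^{1/4}(m-m^*),\\
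 W^*_-&=n^{-1/6}\{\cos(N\pi z)\Bi'(\xi^*)-\sin(N\pi z)\Ai'(\xi^*)\},&
 \rho^*_-&=(f^*)^{-1/4}(m+m^*).
\end{align*}

\begin{theorem}\label{main}
The following formulas hold uniformly as $n\to\infty$, with values on the real axis taken
by continuity. For $z\in\mathrm{I}$,
\begin{equation}\label{I}
 \pi_{N,n}(z)=e^{nl/2}\Big\{\wt D(z)e^{-n\phi(z)}m(z)\big[1+O(\tfrac1n)\big]+\delta(n)\Big\}.
\end{equation}
Here $\delta(n)=0$ unless $z$ is within $N^{-2}$ of a node. In that case
$\delta(n)=O(N^{\max(\a,\b,0)}e^{n\Re\phi(z)})$, which is exponentially small.

For $z\in\mathrm{II}$, the functions $\wt\rho_\pm$ are analytic and
\begin{equation}\label{II}
 \pi_{N,n}(z)=(-1)^n\sqrt\pi\,e^{nl/2}
 \Big\{\big[\wt\rho_++O(\tfrac1n)\big]\wt W_++\big[\wt\rho_-+O(\tfrac1n)\big]\wt W_-\Big\}.
\end{equation}

For $z\in\mathrm{III}$, the functions $\rho^*_\pm$ are analytic and
\begin{equation}\label{III}
 \pi_{N,n}(z)=(-1)^N\sqrt\pi\,e^{nl/2}
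 \Big\{\big[\rho^*_++O(\tfrac1n)\big]W^*_++\big[\rho^*_-+O(\tfrac1n)\big]W^*_-\Big\}.
\end{equation}
\end{theorem}

This is Theorem 7.1 of \cite{LW}, whose terms are
$\wt{\mathrm A}=\wt\rho_+\wt W_+$, $\wt{\mathrm B}=\wt\rho_-\wt W_-$,
$\mathrm A^*=\rho_+^*W_+^*$ and $\mathrm B^*=\rho_-^*W_-^*$. There $\delta(n)$ may be
nonzero in a fixed strip along $(0,1)$, so \eqref{I} is slightly sharper in this respect.
The two corrections are as follows. First, the exponent is printed in \cite{LW} as
$\max(\a,\b)$, which agrees with ours unless $\a,\b<0$. Second, each coefficient
$\rho+O(1/n)$ is printed as $\rho\,[1+O(1/n)]$, which is the same thing away from the
zeros of $\rho$. In both exceptional cases the printed form can fail; see Section 6.

\begin{proof}
Replace $(z,\a,\b)$ by $(1-z,\b,\a)$. This leaves $w$ and $X_N$ unchanged, so it multiplies
$p$ by $(-1)^n$. It also multiplies $e^{ng}$ by $(-1)^n$, and it sends $R$, $m$, $m^*$, $\ft$
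to $-R$, $m$, $-m^*$, $f^*$. Hence it sends $\wt\rho_\pm$ to $\rho^*_\pm$ and $\wt W_\pm$
to $(-1)^NW^*_\pm$. As $x_0$ is arbitrary, it suffices to prove \eqref{II}, and \eqref{I}
for $x\le x_0$.

We shall apply Lemma \ref{key} to analytic functions that are real on the real axis. They are
built from $p$, $q$, $1/w$, $\Lambda^{\pm1}$, $e^{\pm nl/2}$, $\sin N\pi z$,
$(\cos N\pi z)^{\pm1}$ and Airy functions of $\xi$. On the compact sets concerned, each of
these is at most $e^{CN}$ in modulus outside the disks $|z-x_{N,k}|<\e/4$. So admissibility
will be automatic.

\medskip\noindent\emph{Region II.}
Let $U$ be the rectangle $x_1/2<x<(x_0+b)/2$, $|y|<2\delta$. By Lemma \ref{aux}(iii), if
$\delta$ is small, then $\ft$ is analytic in $U$ with $\Re\ft'\le-\theta$. Put
$\hat p=(-1)^ne^{-nl/2}p$ and
\[
 F=-(-1)^ne^{-nl/2}\,\frac{\cos(N\pi z)\,q(z)}{N\pi\,w(z)},\qquad
 G=\frac{\hat p-F\sin(N\pi z)}{\cos(N\pi z)} .
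\]
The cosine removes the poles of $q$, and $F=\hat p\,\sin(N\pi z)$ at each node. Hence both $F$
and $G$ are analytic in $U$, and so are
\begin{equation}\label{J}
 J_+=\pi\big[F\Bi'(\xi)-G\Ai'(\xi)\big],\qquad J_-=\pi\big[G\Ai(\xi)-F\Bi(\xi)\big].
\end{equation}
Since $\Ai\Bi'-\Ai'\Bi=1/\pi$, we have $F=J_+\Ai(\xi)+J_-\Ai'(\xi)$ and
$G=J_+\Bi(\xi)+J_-\Bi'(\xi)$. This gives the exact formula
\begin{equation}\label{exact}
 \hat p=F\sin(N\pi z)+G\cos(N\pi z)=n^{-1/6}J_+\wt W_++n^{1/6}J_-\wt W_- .
\end{equation}

We estimate $J_\pm$ in $U\cap\C_+$. There $e^{n\pt}=(-1)^ne^{-N\pi iz}e^{n\phi}$ by
\eqref{pt}, and both $e^{2N\pi iz}$ and $e^{2n\phi}$ are $\cO(\e)$. Propositions \ref{P1}
and \ref{P2}, with \eqref{mm}, give $q=-2\pi N\,h\,m^*e^{nl/2}e^{n\phi}[1+\cO(\e)]$.
Therefore
\begin{equation}\label{FG}
 F=e^{n\pt}\,[m^*+\cO(\e)],\qquad
 G+iF=\frac{\hat p+ie^{N\pi iz}F}{\cos(N\pi z)}=2e^{-n\pt}\,[m+\cO(\e)].
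\end{equation}
Next, $\Im\ft\le-\theta y$. Hence $-\pi<\arg\xi<0$ and $\frac23\xi^{3/2}=-n\pt$, and both
$1/\ft$ and $1/\Re\ft^{1/2}$ are $\cO(1)$. For $|\arg t|<\pi$, the representation
\cite[\S9.5(ii)]{DLMF} and the bound $|\cos(s^3/3)-1|\le s^6/18$ give
\[
 \Ai(t)=\frac{e^{-\frac23t^{3/2}}}{\pi}\int_0^\infty e^{-t^{1/2}s^2}\cos\frac{s^3}3\,ds
 =\frac{e^{-\frac23t^{3/2}}}{2\sqrt\pi\,t^{1/4}}
 \Big[1+O\big(|t|^{1/4}(\Re t^{1/2})^{-7/2}\big)\Big].
\]
The error is $\cO(\e)$ both for $t=\xi$ and for $t=e^{2\pi i/3}\xi$. Put
$E(t)=\Bi(t)+i\Ai(t)=2e^{\pi i/6}\Ai(e^{2\pi i/3}t)$; see \cite[(9.2.11)]{DLMF}. Up to
factors $1+\cO(\e)$, we obtain
\begin{equation}\label{airy}
 \Ai(\xi)=\frac{e^{n\pt}}{2\sqrt\pi\,\xi^{1/4}},\quad
 E(\xi)=\frac{e^{-n\pt}}{\sqrt\pi\,\xi^{1/4}},\quad
 \Ai'(\xi)=-\frac{\xi^{1/4}e^{n\pt}}{2\sqrt\pi},\quad
 E'(\xi)=\frac{\xi^{1/4}e^{-n\pt}}{\sqrt\pi}.
\end{equation}
The last two formulas follow from the first two by differentiation in $z$, since
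$n\pt'=-\xi^{1/2}\xi'$ and $1/\ft'=O(1)$.

The expressions \eqref{J} do not change when $G$ and $\Bi$ are replaced by $G+iF$ and $E$.
After this replacement we insert \eqref{FG} and \eqref{airy}. All exponentials cancel, and
we are left with
\[
 n^{\mp1/6}J_\pm=\sqrt\pi\,\wt\rho_\pm+\cO(\e).
\]
By Lemma \ref{key}(ii), $\wt\rho_\pm$ are analytic in $U$, and the error is $O(\e)$ uniformly
in II. Now \eqref{exact} is \eqref{II}.

\medskip\noindent\emph{Region I.}
Let $x\le x_0$. The main term of \eqref{I} is then $\Lambda m$. If $|z|\ge2$ or
$|y|\ge\delta$, then $D^*=1+O(\e)$, and \eqref{I} with $\delta(n)=0$ follows from
Proposition \ref{P1}. There remains the compact set $|z|\le2$, $x\le x_1$.

Fix $x_2\in(x_1,a)$ and put $\gamma=\max(\a,\b,0)$. The function $\e e^{-nl}q\Lambda$ is
analytic for $x<a$. It equals $\e e^{-nl}(pq)(\Lambda/p)$, which is $\cO(1)$ by
Propositions \ref{P1} and \ref{P2} and by \eqref{D}. By Lemma \ref{key}(i), it is bounded on
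$[0,x_2]$. Evaluating it at a node $x_{N,k}\le x_2$, we find
$p(x_{N,k})w_k\Lambda'(x_{N,k})=O(Ne^{nl})$. At such a node $w_k\asymp x_{N,k}^{\a}$, so
$1/w_k=O(N^\gamma)$. By \eqref{Lam}, the residue of $p/\Lambda$ at $x_{N,k}$ satisfies
\begin{equation}\label{res}
 r_k=\frac{p(x_{N,k})}{\Lambda'(x_{N,k})}=O\big(N^{\gamma-1}e^{2n\Re\phi(x_{N,k})}\big).
\end{equation}
Since $\Re\phi\le-\theta$ on $[0,x_2]$, these residues are uniformly exponentially small.
Thus
\[
 \frac{p(z)}{\Lambda(z)}-\sum_{x_{N,k}\le x_2}\frac{r_k}{z-x_{N,k}}
\]
is analytic for $x<x_2$ and equals $m+\cO(\e)$. By Lemma \ref{key}(ii), it equals
$m\,[1+O(\e)]$ on our compact set, where $m$ has no zeros.

The terms of the sum with $|z-x_{N,k}|\ge N^{-2}$ can be absorbed in this error. At most one
term is left. By \eqref{D} and \eqref{res}, its contribution to $p$ is
\[
 \frac{r_k\Lambda(z)}{z-x_{N,k}}
 =O\big(N^\gamma e^{nl/2}e^{2n\Re\phi(x_{N,k})-n\Re\phi(z)}\big).
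\]
In the disk $|z-x_{N,k}|<N^{-2}$ we have $|g'|=O(\log N)$, by \eqref{u0} and
$|\Im u_0|\le\pi$. So $n\Re\phi(x_{N,k})=n\Re\phi(z)+O(1)$, and the bound for $\delta(n)$
follows.
\end{proof}

\section{Special Cases}

When $\a=\b=0$, we have $m\pm m^*=[(z-b)/(z-a)]^{\pm1/4}$. The four coefficients $\rho$ then
have no zeros, and all the error terms in Theorem \ref{main} may be written exactly as in
\cite{LW}. The next two cases show why this is not possible in general. They play no part in
the proof of the theorem.

First, let the node $x_{N,k}$ stay in a compact subinterval of $(0,x_1)$. Formula \eqref{II},
applied with a smaller $x_1$, gives
\[
 \pi_{N,n}(x_{N,k})=(-1)^{n+k}e^{nl/2}e^{n\pt(x_{N,k})}m^*(x_{N,k})\,[1+O(1/n)].
\]
Since $\wt D$ vanishes at the node and $m^*$ does not, $|\delta(n)|\asymp e^{n\Re\phi}$ there.
Hence the exponent of $N$ in the bound for $\delta(n)$ cannot be negative.

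Second, take $c=\frac12$, $\a=\frac32$ and $\b=0$. For real $x$ near $\frac12$, use boundary
values from above, and put $M_\pm=\pi^{-1/2}e^{\mp\pi i/4}(m\pm m^*)$. At $x=\frac12$ we have
$\arg(x+c/2+R)=\pi/6$, and \eqref{m}--\eqref{ms} give $m=m^*\neq0$. Thus $M_-(\frac12)=0$ and
$M_+(\frac12)\ne0$. Let
\[
 \zeta=n|\pt(x)|,\qquad \zeta^*=n|\phi^*(x)|=(N-n)\pi-\zeta,\qquad
 \Theta=N\pi x-\zeta+\pi/4 .
\]
The expansions of the Airy functions on the negative axis \cite[\S9.7(ii)]{DLMF} give, with
errors $O(n^{-2})$,
\begin{align*}
 \wt{\mathrm A}&=M_+\sin\Big(\Theta+\frac5{72\zeta}\Big),&
 (-1)^{N-n}\mathrm B^*&=M_+\sin\Big(\Theta+\frac7{72\zeta^*}\Big),\\
 \wt{\mathrm B}&=M_-\cos\Big(\Theta-\frac7{72\zeta}\Big),&
 (-1)^{N-n}\mathrm A^*&=M_-\cos\Big(\Theta-\frac5{72\zeta^*}\Big).
\end{align*}
Since $\Theta'=n\pi\mu$, there is a point $x=\frac12+O(1/n)$ at which $\Theta\in\pi\mathbb Z$.
There $M_-=O(1/n)$ and $\zeta^*=\zeta+O(1)$. So all four terms are $O(1/n)$, while
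\[
 \big|\wt{\mathrm A}+\wt{\mathrm B}-(-1)^{N-n}(\mathrm A^*+\mathrm B^*)\big|
 =\frac{|M_+|}{36\,\zeta}+O(n^{-2})\asymp\frac1n .
\]
This point lies in II if $x_0>\frac12$, and in III if $x_0<\frac12$. If \eqref{II} and
\eqref{III} both held with the coefficients $\rho\,[1+O(1/n)]$, the difference above would be
$O(n^{-2})$. Hence the errors must be written additively near the zeros of the coefficients,
as they are in Theorem \ref{main}.

\end{document}
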